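\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\rt}{root}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\begin{center}
{\large\bf Combinatorial formulas for Kazhdan--Lusztig invariants\\
of series--parallel matroids and gammoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
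We give subtraction-free combinatorial formulas for the Kazhdan--Lusztig
polynomial of every series--parallel matroid and every cotransversal matroid,
and for the inverse Kazhdan--Lusztig polynomial and the $Z$-polynomial of every
gammoid. All lattice path matroids and Schubert matroids are cotransversal, and
all transversal matroids and positroids are gammoids. The formulas count forests
whose nodes carry integers subject to triangle inequalities. The
series--parallel case follows from the palindromicity of the $Z$-polynomial, and
the other cases follow from an explicit subdivision of the base polytope. We
deduce that every connected gammoid is non-degenerate. We also prove Wang's
conjecture that the microlocal multiplicity of an arbitrary matroid is
nonnegative.

\section{Introduction}

The Kazhdan--Lusztig polynomial $P_M(t)$ of a matroid $M$ is due to Elias,
Proudfoot, and Wakefield~\cite{EPW}. It has two companions, the $Z$-polynomial
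$Z_M(t)$ of Proudfoot, Xu, and Young~\cite{PXY} and the inverse Kazhdan--Lusztig
polynomial $Q_M(t)$ of Gao and Xie~\cite{GX}. Braden, Huh, Matherne, Proudfoot,
and Wang~\cite{BHMPW} used Hodge theory to show that all three have nonnegative
coefficients. The conjectured log-concavity of $P_M(t)$ and $Q_M(t)$ has been
disproved by Cheng and Liu~\cite{CL} and by Badalov~\cite{Bad}, respectively. A
basic problem that remains is to say what the coefficients count.

Positive formulas have been found one family at a time. For $P_M(t)$, the list
includes uniform and sparse paving matroids~\cite{GPY,LNR}, thagomizer
matroids~\cite{Ged}, fans, wheels, and whirls~\cite{LXY}, braid matroids and
Dowling geometries~\cite{FL1,FL2}, and certain dense subsets of projective
geometries~\cite{CL}. Xie, Zhang, and Zhong~\cite{XZZ} determined $P_M(t)$ and
$Q_M(t)$, together with the action of the hyperoctahedral group, for the
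series--parallel graphs $K_{1,1,n}$ and $K_{2,n}$. Larger classes can be reached
by the parallel connection formula of Braden and Vysogorets~\cite{BV} or by
valuativity~\cite{AS,FS}, but these methods produce alternating sums. In this
paper we obtain positive formulas for all series--parallel graphs, and then for
matroids defined by arbitrary bipartite graphs.

A \emph{network tree} $T$ is a rooted binary tree in which each internal node is
marked $\sS$ or $\sP$. It describes a network with two terminals: a leaf is a
single edge, and an internal node joins the networks of its two children in
series or in parallel. Let $M(T)$ be the graphic matroid of this network. We say
that $T$ is \emph{pointed at} $e$ if $T$ is the single leaf $e$, or if its root
is a $\sP$-node having the leaf $e$ as a child. The matroids of pointed trees are
exactly the connected loopless series--parallel matroids~\cite[\S5.4]{Ox}.

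A \emph{labeling} $\lambda$ of $T$ assigns a nonnegative integer to each node,
with $1$ at every leaf. If an internal node has label $a$ and its children have
labels $b$ and $c$, we require
\begin{equation}\label{eq:rules}
\begin{aligned}
&|b-c|\le a\le b+c &&\text{at an $\sS$-node},\\
&|b-c|<a<b+c\quad\text{or}\quad a=b=c=0 &&\text{at a $\sP$-node}.
\end{aligned}
\end{equation}
The node is \emph{odd} if it is an $\sS$-node with $a+b+c$ odd or a $\sP$-node
with $a+b+c$ even. Write $\odd(\lambda)$ for the number of odd nodes and
$\rt(\lambda)$ for the label of the root, and put
\[
\deg\lambda=\tfrac12\bigl(\rk M(T)-\rt(\lambda)-\odd(\lambda)\bigr).
\]
Since $P_M(t)$ is multiplicative on direct sums, our first main result covers
all series--parallel matroids.

\begin{thm}\label{thm:sp}
For every pointed network tree $T$, the coefficient of $t^k$ in $P_{M(T)}(t)$ is
the number of labelings of $T$ of degree $k$ with root label $1$.
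\end{thm}

Now let $\Gamma$ be a bipartite graph with parts $V$ and $H$ that has a matching
covering $H$. The subsets of $V$ left uncovered by such matchings are the bases
of a matroid $M(\Gamma)$. These are the \emph{cotransversal} matroids, and their
restrictions $M=M(\Gamma)|E$ are the \emph{gammoids}~\cite{IP}. Adding to $H$ a
vertex adjacent to all of $V$ truncates $M(\Gamma)$, so we may and do assume that
$E$ spans $M(\Gamma)$. Put $X=V\setminus E$. Lattice path matroids, and in
particular Schubert and uniform matroids, are cotransversal~\cite{BMN}. The class
of gammoids is closed under minors and duality, and it contains all transversal
matroids~\cite{IP} and all positroids~\cite{CH}.

Fix total orders on $E$ and on the edges of $\Gamma$. A cycle of $\Gamma$ splits
into two matchings, and we call the one containing its largest edge the
\emph{leading half}. A \emph{standard forest} is a spanning subgraph $\Phi$ of
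$\Gamma$ that contains no leading half, and in which each component is either
\begin{itemize}
\item a single edge joining $X$ to $H$, or
\item a tree in which every vertex of $X\cup H$ has degree at least two.
\end{itemize}
The components of the second kind partition $E$ into \emph{blocks}
$E_1,\dots,E_m$, which we index so that their least elements satisfy
$e_1<\dots<e_m$. Root the $i$th component at $e_i$ and read it as a network. A
vertex of $H$ joins its children in series. A vertex $u\in V$ joins its children
in parallel and then, if $u\in E$, adds an edge $u$ in parallel. Children are
joined one at a time, in the order of the edges leading to them. This gives a
network tree $T_i$ on $E_i$, pointed at $e_i$. We call $\Phi$ \emph{ordered} if
\[
\rk_M(E_1\cup\dots\cup E_i)=\rk M(T_1)+\dots+\rk M(T_i)\qquad(1\le i\le m).
\]
A labeling of $\Phi$ consists of a labeling of each $T_i$, and its degree is the
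sum of their degrees. A labeling is \emph{even} if it has no odd node. It is
\emph{strict} if $b=c$ implies $a\ge2$ at every $\sS$-node whose parent is a
$\sP$-node.

Our second and third main results use the same forests.

\begin{thm}\label{thm:P}
Let $M=M(\Gamma)$ be a loopless cotransversal matroid. The coefficient of $t^k$
in $P_M(t)$ is the number of pairs $(\Phi,\lambda)$ in which $\Phi$ is an ordered
standard forest and $\lambda$ is a strict labeling of $\Phi$ of degree $k$ with
all root labels equal to $1$.
\end{thm}

\begin{thm}\label{thm:Q}
Let $M=M(\Gamma)|E$ be a loopless gammoid. The coefficient of $t^k$ in $Q_M(t)$
is the number of pairs $(\Phi,\lambda)$ in which $\Phi$ is an ordered standard
forest and $\lambda$ is an even labeling of $\Phi$ of degree $k$.
\end{thm}

These objects have polynomial size and can be recognized in polynomial time. The
proofs of Theorems~\ref{thm:sp}--\ref{thm:Q} use no Hodge theory.

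For example, $U_{4,5}$ arises from one vertex $h$ joined to $1,\dots,5$. In an
ordered standard forest, $h$ is joined to $\{i,\dots,5\}$ with $i=4,3,2$, or $1$.
These four forests contribute $1$, $0$, $2t$, $3t$ to $P_M(t)=1+5t$, and they
contribute $1$, $1$, $1+2t$, $1+3t$ to $Q_M(t)=4+5t$.

We next treat the $Z$-polynomial. For $M$ of rank $r$, let $\tau(M)$ be the
coefficient of $t^{(r-1)/2}$ in $P_M(t)$, which is zero for even $r$, and write
$Z_M(t)=\sum_k\gamma_k(M)\,t^k(1+t)^{r-2k}$. A \emph{top diagram} of a gammoid is
a standard forest with one block, together with an even labeling with root label
$1$. Fix a presentation as above for each minor of $M$. A \emph{reduction} of $M$
shrinks $E$ to $\varnothing$ by steps of two kinds, where $G$ denotes the current
set and $e=\max G$.
\begin{itemize}
\item Remove $e$. This step has degree $0$.
\item If $e$ is not a coloop of $M|G$, pass to a set $F\not\ni e$ such that $F$
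and $F\cup e$ are flats of $M|G$, and choose a top diagram of $(M|G)/(F\cup e)$.
This step has degree $(\rk G-\rk F)/2$.
\end{itemize}

\begin{cor}\label{cor:Z}
Let $M$ be a loopless gammoid of rank $r\ge1$.
\begin{enumerate}
\item[\textup{(a)}] The number of top diagrams of $M$ is $\tau(M)$.
\item[\textup{(b)}] The number of reductions of $M$ of total degree $k$ is
$\gamma_k(M)$.
\item[\textup{(c)}] If $M$ is connected, then
$\deg P_M(t)=\lfloor(r-1)/2\rfloor$.
\end{enumerate}
\end{cor}

The step from (a) to (b) is the use of the deletion formula by which Ferroni,
Matherne, Stevens, and Vecchi~\cite{FMSV} proved that $\gamma_k(M)\ge0$. The
property in (c) is called non-degeneracy, and it was conjectured for connected
regular matroids in~\cite{GPYs}.

One ingredient of the proof of Theorem~\ref{thm:Q} applies to all matroids.
Wang~\cite{Wang} showed that the multiplicities in the characteristic cycle of
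the intersection complex of a matroid Schubert variety are combinatorial. They
are given by the \emph{microlocal multiplicity}
\[
m_M=(-1)^{\rk M}\sum_{F}2^{\rk F}\,\chi_{M|F}(1/2)\,P_{M/F}(1),
\]
where $F$ runs over flats and $\chi$ is the characteristic polynomial. Thus
$m_M\ge0$ if $M$ is realizable over $\mathbb C$, and Wang conjectured that
realizability is unnecessary.

\begin{thm}\label{thm:micro}
For every loopless matroid $M$, we have $m_M\ge0$.
\end{thm}

Our formulas are not equivariant. We also do not obtain a positive formula for
$P_M(t)$ for every gammoid; Remark~\ref{rem:fail} shows where the argument stops.

Section~\ref{sec:prelim} collects background on convolution and valuations.
Section~\ref{sec:sp} proves Theorem~\ref{thm:sp}. In Section~\ref{sec:rooted}, we
split $P_M(t)$ and $Q_M(t)$ into rooted parts and compute these parts for network
trees. Section~\ref{sec:subdiv} constructs the subdivision, and
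Section~\ref{sec:main} proves Theorems~\ref{thm:P} and~\ref{thm:Q} and
Corollary~\ref{cor:Z}. Section~\ref{sec:micro} proves Theorem~\ref{thm:micro}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convolution and normalized polynomials}

For invariants $f,g$ of loopless matroids, put
\[
(f*g)(M)=\sum_F f(M|F)\,g(M/F).
\]
Here and below, sums indexed by $F$ or $G$ run over flats. This product is
associative, and every $f$ with value $1$ on the empty matroid has an inverse
$f^{-1}$. Convolution and inversion preserve multiplicativity on direct sums. We
give every invariant the value $0$ on matroids with loops. In particular,
$f(M/A)=0$ unless $A$ is a flat.

Let $v$ be a variable, and put $x=v+v^{-1}$ and $\zeta_u(M)=u^{\rk M}$. For $M$ of
rank $r$, set
\[
p(M)=v^rP_M(v^{-2}),\qquad q(M)=v^rQ_M(v^{-2}),\qquad z(M)=v^rZ_M(v^{-2}).
\]
By~\cite{PXY,BV}, the invariant $p$ is characterized by $p(\varnothing)=1$ and
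\begin{equation}\label{eq:def}
p(M)\in v\ZZ[v]\quad(r>0),\qquad z(M)=(\zeta_{1/v}*p)(M)\in\ZZ[x].
\end{equation}
Uniqueness holds because $v\ZZ[v]\cap\ZZ[x]=0$. By~\cite{GX}, we have
$q(M)=(-1)^rp^{-1}(M)$. The invariants $p,q,z$ are multiplicative, and
$\tau(M)=[v]\,p(M)$.

\subsection{Valuations}

Let $\cB(M)\subseteq\mathbb R^E$ be the base polytope of $M$. Its dimension is
$|E|$ minus the number of connected components of $M$. A function $f$ on matroids
with ground set $E$ is a \emph{valuation} if it respects all integer linear
relations among indicator functions of base polytopes. If $\cB(M)$ is subdivided
into base polytopes, then a valuation satisfies~\cite{AFR}
\begin{equation}\label{eq:val}
f(M)=\sum_N(-1)^{\dim\cB(M)-\dim\cB(N)}f(N),
\end{equation}
where $\cB(N)$ runs over the cells that meet the relative interior of $\cB(M)$.

Call $f$ \emph{flag-linear} if it is a $\ZZ[v^{\pm1}]$-linear combination of
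indicators of conditions of the following form: given sets
$\varnothing=A_0\subset\dots\subset A_k=E$ are flats with given ranks. We need a
slight extension of the valuativity of $p$ and $q$ proved by Ardila and
Sanchez~\cite{AS}.

\begin{lem}\label{lem:flag}
Flag-linear functions are valuations. If $f$ and $g$ are flag-linear on $A$ and
$E\setminus A$, then $N\mapsto f(N|A)\,g(N/A)$ is flag-linear on $E$. The
invariants $p^{\pm1}$ and $q^{\pm1}$ are flag-linear on every ground set.
\end{lem}

\begin{proof}
Derksen and Fink~\cite[\S5]{DF} proved that the indicator that a given chain of
sets has given ranks is a valuation. The sets $A_i$ are all flats if and only if
each $A_{i-1}$ is closed in $A_i$. By inclusion--exclusion, the latter condition
has indicator
\[
\prod_{i=1}^k\ \sum_{A_{i-1}\subseteq C\subseteq A_i}
(-1)^{|C\setminus A_{i-1}|}\,\mathbf 1[\rk C=\rk A_{i-1}].
\]
Expanding the product proves the first assertion. The second follows by
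concatenating chains. By~\eqref{eq:def}, for loopless $N$ the value $p(N)$ is the
image of $\sum_{A\ne\varnothing}\zeta_{1/v}(N|A)\,p(N/A)$ under a fixed
$\ZZ$-linear map, and this sum vanishes if $N$ has a loop. Hence $p$ is
flag-linear by induction on $|E|$. The same induction applied to the identity
defining $p^{-1}$ handles $p^{-1}$, and $q^{\pm1}$ differs from $p^{\mp1}$ by the
sign $(-1)^{\rk}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sp} by comparing \texorpdfstring{$Z$}{Z}-polynomials}\label{sec:sp}

As in~\cite{FL1,XZZ}, we identify a candidate for $p$ by showing that the
associated $Z$-polynomial is palindromic. We first encode labelings by polynomials
in a new variable $y$.

\subsection{The state of a network}

Define the Chebyshev polynomials $U_a=U_a(y)$ by $U_{-1}=0$, $U_0=1$, and
$U_{a+1}=yU_a-U_{a-1}$. They satisfy the Clebsch--Gordan rule
\begin{equation}\label{eq:CG}
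U_aU_b=U_{|a-b|}+U_{|a-b|+2}+\dots+U_{a+b}\qquad(a,b\ge0).
\end{equation}
The polynomials $W_a=U_a+vU_{a-1}$, for $a\ge0$, form a basis of
$\ZZ[v^{\pm1}][y]$ over $\ZZ[v^{\pm1}]$. We write $[W_a]f$ for the coordinates of
$f$ in this basis. Using~\eqref{eq:CG} to compare the coefficients of $1$, $v$,
and $v^2$, we obtain
\begin{equation}\label{eq:W}
W_bW_c=\sum_{a=|b-c|}^{b+c}v^{(a+b+c)\bmod2}\,W_a.
\end{equation}
Define linear maps by $\up W_a=W_{a+1}$, $\dn W_{a+1}=W_a$, and $\dn W_0=0$, and
put
\[
f\parallel g=v\,([W_0]f)([W_0]g)+\up(\dn f\cdot\dn g).
\]
Note that $\dn(f\parallel g)=\dn f\cdot\dn g$. The \emph{state} $f(T)$ of a network
tree is computed by placing $W_1$ at each leaf, multiplying at $\sS$-nodes, and
applying $\parallel$ at $\sP$-nodes. By~\eqref{eq:rules} and~\eqref{eq:W},
\begin{equation}\label{eq:state}
f(T)=\sum_\lambda v^{\odd(\lambda)}\,W_{\rt(\lambda)}.
\end{equation}
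Thus Theorem~\ref{thm:sp} says that $p(M(T))=v\,[W_1]f(T)$ when $T$ is pointed.

\begin{lem}\label{lem:J}
The set $J=(x+y)\ZZ[x,y]$ is closed under multiplication and under $\parallel$.
For $f\in J$, we have $v\,[W_1]f+[W_0]f\in\ZZ[x]$.
\end{lem}

\begin{proof}
Closure under multiplication is clear. For $j\ge0$, the Chebyshev recurrence gives
\begin{equation}\label{eq:key}
(x+y)U_j=W_{j+1}+v^{-1}W_j.
\end{equation}
Write $f=(x+y)\sum_j\varphi_jU_j$ with $\varphi_j\in\ZZ[x]$. Then
$[W_0]f=v^{-1}\varphi_0$ and $[W_1]f=\varphi_0+v^{-1}\varphi_1$, so
$v\,[W_1]f+[W_0]f=x\varphi_0+\varphi_1$. Equation~\eqref{eq:key} also shows that
$\dn f\in\varphi_0+J$ and $\up J\subseteq J$. If $g\in J$ has coefficients
$\psi_j$, it follows that
\[
f\parallel g\in\varphi_0\psi_0\,(v^{-1}W_0+W_1)+J=\varphi_0\psi_0\,(x+y)+J=J.
\qedhere
\]
\end{proof}

\subsection{Contractions}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
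Let $M=M(T)$ have ground set $E$. The case $|E|=1$ is clear. Otherwise, let $e$ and
$T'$ be the two subtrees below the root. Since $f(T)=\up\dn f(T')$, we must show
that $p(M)=v\,[W_1]f(T')$.

Join $e$ to the root of $T'$ by an edge, and move the label of each node of $T'$
to the edge above it. We obtain an unrooted tree $\Theta$ with leaf set $E$ and
trivalent internal vertices. Both~\eqref{eq:rules} and the definition of an odd
node are symmetric in $a,b,c$. The matroid $M$ also depends only on $\Theta$. It is
$U_{1,2}$ if $\Theta$ is a single edge. Otherwise it is the iterated $2$-sum, along
the internal edges of $\Theta$, of one copy of $U_{2,3}$ for each $\sS$-vertex and
one copy of $U_{1,3}$ for each $\sP$-vertex.

For $A\subseteq E$, put
\[
\Lambda(\Theta,A)=v^{1-|A|}\sum_\lambda v^{\odd(\lambda)}.
\]
The sum is over edge labelings satisfying~\eqref{eq:rules} in which the edge at
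each leaf in $A$ has label $0$ and the edge at each other leaf has label $1$. We
prove by induction on $|E|$ that
\begin{equation}\label{eq:claim}
\Lambda(\Theta,A)=v^{-\rk A}\,p(M/A)\qquad(A\subseteq E).
\end{equation}
The case $A=\varnothing$ is the theorem. If $\Theta$ is a single edge, both sides
equal $v$, $0$, $v^{-1}$ for $|A|=0,1,2$. Assume now that $|E|\ge3$.

Suppose that some $g\in A$ is adjacent to an $\sS$-vertex. The other two labels at
that vertex must be equal, and the vertex is not odd. Removing $g$ and suppressing
the vertex gives a tree $\Theta'$ for $M/g$, with
$\Lambda(\Theta,A)=v^{-1}\Lambda(\Theta',A\setminus g)$. This
proves~\eqref{eq:claim} for $A$.

Suppose that some $g\in A$ is adjacent to a $\sP$-vertex. All three labels at that
vertex must be $0$, and the vertex is odd. Attaching $g$ to each of the other two
branches gives trees $\Theta_1,\Theta_2$ with fewer leaves. Let $M_1,M_2$ be their
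matroids, so that $M$ is their parallel connection at $g$, and let $A_i$ be the set
of leaves of $\Theta_i$ in $A$. Then $|A_1|+|A_2|=|A|+1$, and hence
\[
\Lambda(\Theta,A)=v\,\Lambda(\Theta_1,A_1)\,\Lambda(\Theta_2,A_2).
\]
Since $\rk A=\rk A_1+\rk A_2-1$ and $M/A=M_1/A_1\oplus M_2/A_2$, we again
obtain~\eqref{eq:claim}.

We have proved~\eqref{eq:claim} for all $A\ne\varnothing$. Therefore
\[
\sum_{A\subseteq E}\Lambda(\Theta,A)-z(M)=\Lambda(\Theta,\varnothing)-p(M).
\]
The right side lies in $v\ZZ[v]$. Let $\hat f$ be computed in the same way as
$f(T')$, but with $W_1+v^{-1}W_0=x+y$ at each leaf. Then
$\sum_A\Lambda(\Theta,A)=v\,[W_1]\hat f+[W_0]\hat f$. By Lemma~\ref{lem:J}, we have
$\hat f\in J$, and the left side lies in $\ZZ[x]$. Hence both sides vanish.
\end{proof}

For any network tree $T'$, let $M^\circ(T')$ be the graphic matroid obtained by
identifying the two terminals of its network. The case $A=\{e\}$
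of~\eqref{eq:claim} gives
\begin{equation}\label{eq:closed}
p(M^\circ(T'))=v\,[W_0]f(T').
\end{equation}

\begin{rem}
A path with two edges has $\dn(W_1^2)=W_1+v$, so
$p(M(K_{1,1,n}))=v\,[W_0](W_1+v)^n$. By~\eqref{eq:closed}, the cycle $C_k$ has
$p(C_k)=v\,[W_0]W_1^k$. The binomial theorem now gives
$P_{M(K_{1,1,n})}(t)=1+t\sum_{k\ge2}\binom nkP_{C_k}(t)$, which is the dimension
count of~\cite[Theorem~1.1]{XZZ}.
\end{rem}

\section{Rooted parts of the Kazhdan--Lusztig polynomials}\label{sec:rooted}

Applied to $p$ or $q$, equation~\eqref{eq:val} is an alternating sum. We remove the
signs by passing to invariants that vanish on disconnected matroids. For
$g\in\{p,q\}$ and an element $e$ of a loopless matroid $M$, define the
\emph{rooted part}
\[
g_e(M)=\sum_{F\ni e}g(M|F)\,g^{-1}(M/F).
\]
It lies in $v\ZZ[v]$, and it is flag-linear by Lemma~\ref{lem:flag}. For $g=q$, the
coefficient of $v^{\rk M}$ in the next identity is the classical expansion of the
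M\"obius invariant in terms of beta invariants.

\begin{lem}\label{lem:rooted}
If $M$ is disconnected, then $g_e(M)=0$. For every loopless $M$,
\begin{equation}\label{eq:rooted}
g(M)=\sum_{F\ni e}g_e(M|F)\,g(M/F).
\end{equation}
\end{lem}

\begin{proof}
If $M=M_1\oplus M_2$ with $e$ in $M_1$ and $M_2$ nonempty, multiplicativity gives
$g_e(M)=g_e(M_1)\cdot(g*g^{-1})(M_2)=0$. The right side of~\eqref{eq:rooted} equals
$\sum_{G\ni e}g(M|G)\,(g^{-1}*g)(M/G)=g(M)$.
\end{proof}

\subsection{The rooted part of \texorpdfstring{$q$}{q}}

Let $M$ be any loopless matroid of rank $r$ containing $e$. Define elements of
$\ZZ[x]$ by
\[
\alpha_e(M)=\sum_{F\not\ni e}z^{-1}(M|F)\,z(M/F),\qquad
\beta_e(M)=\sum_{F\not\ni e}z^{-1}(M|F)\,z(M/\cl(F\cup e)).
\]

\begin{lem}\label{lem:pencil}
If $z=\zeta_u*g$, then
$\sum_{G\not\ni e}g^{-1}(M|G)\,g(M/G)=\alpha_e(M)-u\,\beta_e(M)$.
\end{lem}

\begin{proof}
Let $F\not\ni e$ be a flat. The flats containing both $F$ and $e$ are those
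containing $\cl(F\cup e)$, which has rank $\rk F+1$. Hence
\[
z(M/F)-u\,z(M/\cl(F\cup e))=\sum_{G\supseteq F,\ G\not\ni e}u^{\rk G-\rk F}\,g(M/G).
\]
Multiply by $z^{-1}(M|F)$, sum over $F$, and use $z^{-1}*\zeta_u=g^{-1}$.
\end{proof}

Write
\[
q_e(M)=\sum_{j\ge0}\rho_j(M,e)\,v^{j+1},\qquad
R_e(M)=\sum_{j\ge0}\rho_j(M,e)\,U_j(x).
\]

\begin{lem}\label{lem:R}
We have $\rho_0(M,e)=\tau(M)$ and $R_e(M)=(-1)^{r-1}\beta_e(M)$. If $M$ is the
parallel connection of $M_1$ and $M_2$ at $e$, then $R_e(M)=R_e(M_1)\,R_e(M_2)$.
\end{lem}

\begin{proof}
Since $q^{\pm1}=(-1)^{\rk}p^{\mp1}$ and $(p^{-1}*p)(M)=0$, Lemma~\ref{lem:pencil}
gives
\begin{equation}\label{eq:qe}
(-1)^{r-1}q_e(M)=\sum_{F\not\ni e}p^{-1}(M|F)\,p(M/F)
=\alpha_e(M)-v^{-1}\beta_e(M).
\end{equation}
The terms with $F\ne\varnothing$ are divisible by $v^2$, and $\tau(M)=0$ for even
$r$. Thus $\rho_0(M,e)=\tau(M)$. Next, subtract from~\eqref{eq:qe} its image under
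$v\mapsto v^{-1}$ and divide by $v-v^{-1}$. Since
$v^{j+1}-v^{-j-1}=(v-v^{-1})U_j(x)$, we obtain the formula for $R_e(M)$.

In the parallel connection, the flats avoiding $e$ are the unions $F=F_1\cup F_2$
of flats $F_i\not\ni e$ of $M_i$~\cite[\S7.1]{Ox}. For such a flat,
\[
M|F=M_1|F_1\oplus M_2|F_2,\qquad
M/\cl(F\cup e)=M_1/\cl(F_1\cup e)\oplus M_2/\cl(F_2\cup e).
\]
Hence $\beta_e(M)=\beta_e(M_1)\beta_e(M_2)$. The signs agree because
$r-1=(\rk M_1-1)+(\rk M_2-1)$.
\end{proof}

\begin{prop}\label{prop:qe}
If $T$ is pointed at $e$, then $q_e(M(T))=\sum_\lambda v^{\rt(\lambda)}$, where
$\lambda$ runs over the even labelings of $T$.
\end{prop}

\begin{proof}
Root labels of a pointed tree are positive. Let $n_j$ count the even labelings with
root label $j+1$. By~\eqref{eq:state}, setting $v=0$ turns $\dn f(T)$ into
$\sum_jn_jU_j$.

Let $M_k$ be the parallel connection of $M(T)$ with $k$ triangles at $e$.
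Theorem~\ref{thm:sp} gives $p(M_k)=v\,[W_0]\bigl((W_1+v)^k\,\dn f(T)\bigr)$, so
\[
\tau(M_k)=[U_0]\Bigl(y^k\sum_jn_jU_j\Bigr).
\]
A triangle has $q=2v^2$, so it has $q_e=v^2$ by~\eqref{eq:rooted} and thus $R_e=x$.
By Lemma~\ref{lem:R}, the displayed formula therefore also holds with
$\rho_j(M(T),e)$ in place of $n_j$. By~\eqref{eq:CG}, the $U_j$ are orthonormal for
the pairing $(f,g)\mapsto[U_0]fg$. Since $k\ge0$ is arbitrary, we conclude that
$n_j=\rho_j(M(T),e)$.
\end{proof}

\subsection{The rooted part of \texorpdfstring{$p$}{p}}

Let $K$ be a bipartite tree with parts $V$ and $H$, rooted at $e\in V$, in which
every vertex of $H$ has a child. Form its network tree $T$ as in the introduction,
with $X=\varnothing$. Thus every $u\in V$ is an edge of the network.

\begin{prop}\label{prop:pe}
In this situation, $p_e(M(T))=v\sum_\lambda v^{\odd(\lambda)}$, where $\lambda$ runs
over the strict labelings of $T$ with root label $1$.
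\end{prop}

\begin{proof}
Put $M=M(T)$. For a vertex $w$ of $K$, let $T_w$ be the network tree of the subtree
rooted at $w$. For $u\in V$, we have
\begin{equation}\label{eq:fu}
f(T_u)=\up\prod_h\dn\Bigl(\prod_{u'}f(T_{u'})\Bigr),
\end{equation}
where $h$ runs over the children of $u$ and $u'$ over the children of $h$. Define
$s(K)$ by the same recursion, evaluated at $u=e$, with $\dn$ replaced by the linear
map $\dn^\circ g=\dn g-v\,[W_0]g$.

We first check, by induction on $K$, that
\begin{equation}\label{eq:strict}
s(K)=\sum_{\lambda\ \mathrm{strict}}v^{\odd(\lambda)}\,W_{\rt(\lambda)}.
\end{equation}
The factor contributed by a child $u'$ has no $W_0$ term. If $h$ has one child, it
creates no $\sS$-node, and $\dn^\circ$ acts as $\dn$. Otherwise, exactly one
$\sS$-node created by $h$ has a $\sP$-node as its parent, namely the last one. It
multiplies terms $W_b$ by terms $W_c$ with $c\ge1$. By~\eqref{eq:W}, such a product
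involves $W_0$ only if $b=c$, and then it begins with $W_0+vW_1$. Since
\[
\dn^\circ g=\dn\bigl(g-([W_0]g)(W_0+vW_1)\bigr),
\]
the use of $\dn^\circ$ discards exactly the labels with $b=c$ and $a\le1$. This
proves~\eqref{eq:strict}.

Call a subtree $L\ni e$ of $K$ a \emph{trunk} if it contains all children of each of
its $H$-vertices. Put $V_L=V\cap L$, which determines $L$. Let $\partial L$ be the
set of $H$-vertices outside $L$ whose parents lie in $L$. In~\eqref{eq:fu}, write
$\dn=\dn^\circ+v\,[W_0]$ and expand, repeating the expansion inside each
$\dn^\circ$. By~\eqref{eq:closed}, the result is
\[
f(T)=\sum_Ls(L)\prod_{h\in\partial L}p(M^\circ(T_h)).
\]
The network of $h$ is attached to the rest of the graph only at its terminals, which
are the ends of the edge given by the parent of $h$. Thus $M|V_L$ is the matroid of
the network of $L$, and $M/V_L=\bigoplus_{h\in\partial L}M^\circ(T_h)$.
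Theorem~\ref{thm:sp} now gives
\begin{equation}\label{eq:trunks}
p(M)=\sum_L\bigl(v\,[W_1]s(L)\bigr)\,p(M/V_L).
\end{equation}

Every connected flat $F\ni e$ has the form $V_L$. Indeed, suppose that $F$ meets the
network of $h$. A cycle in $F$ through $e$ and an edge of this network contains a path
in the network between its terminals. This path passes through both ends of the parent
of $h$ and both ends of each child of $h$. All these edges therefore lie in the flat
$F$. Hence $F$, together with all such $h$, is a trunk.

By Lemma~\ref{lem:rooted}, it follows that $p(M)=\sum_Lp_e(M|V_L)\,p(M/V_L)$.
Comparing this with~\eqref{eq:trunks} and using induction for the trunks $L\ne K$, we
obtain $p_e(M)=v\,[W_1]s(K)$. Now apply~\eqref{eq:strict}.
\end{proof}

\begin{rem}\label{rem:fail}
The assumption $X=\varnothing$ is needed. Join two vertices by paths of lengths $2$,
$2$, and $3$, and let $e$ lie on the longest path. Then $p_e=3v-v^3$. This negative
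coefficient is the reason that Theorem~\ref{thm:P} is restricted to cotransversal
matroids.
\end{rem}

\section{A series--parallel subdivision for gammoids}\label{sec:subdiv}

Subdivisions into series--parallel matroids go back to Speyer~\cite{Sp}. For Schubert
and lattice path matroids, they were applied to other invariants in~\cite{Fer,FMP}. Our
construction is a slice of a lexicographic triangulation of the root polytope of
$\Gamma$~\cite{Pos}, and it is closely related to the subdivisions of transversal
matroid polytopes studied by Fink and Rinc\'on~\cite{FR}. We give a direct proof of what
we need.

\begin{prop}\label{prop:subdiv}
Let $M=M(\Gamma)|E$ be a gammoid. There is a subdivision of $\cB(M)$ into base
polytopes whose loopless cells are in bijection with the standard forests. The cell of a
standard forest with trees $T_1,\dots,T_m$ is the base polytope of
$M(T_1)\oplus\dots\oplus M(T_m)$.
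\end{prop}

\begin{proof}
Let $\Pi$ be the polytope of nonnegative weightings $\xi$ of the edges of $\Gamma$ whose
sum is $1$ at each vertex of $X\cup H$ and at most $1$ at each vertex of $E$. For
$e\in E$, let $\pi(\xi)_e$ be $1$ minus the sum at $e$. Since $\Gamma$ is bipartite, the
vertices of $\Pi$ are the matchings that cover $X\cup H$. Hence $\pi(\Pi)=\cB(M)$.

We claim that each nonempty fiber of $\pi$ has exactly one point whose support contains no
leading half. Number the edges in increasing order, and minimize $\sum_i2^i\xi_i$ on the
fiber. If the support of a minimizer contained the leading half of a cycle, we could move a
small weight from that half to the other and decrease the sum. This proves existence. If
$\xi\ne\xi'$ lie in one fiber, then $\xi-\xi'$ has sum zero at every vertex, so it is
alternately positive and negative on some cycle. One half of this cycle lies in the support
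of $\xi$ and the other lies in that of $\xi'$. This proves uniqueness.

The faces of $\Pi$ whose supports contain no leading half form a polyhedral complex. By the
claim, the affine map $\pi$ sends this complex bijectively onto $\cB(M)$, so the images of
its faces form a subdivision. The image of a face with support $\Phi$ is a face of
$\cB(M(\Phi)|E)$, and is therefore a base polytope.

A cell is loopless exactly when none of the inequalities $\pi(\xi)_e\ge0$ is tight on the
whole corresponding face. Such a face is determined by its support $\Phi$, and its matroid
is $M(\Phi)|E$. A subgraph $\Phi$ without leading halves occurs in this way if and only if
it is the support of some $\xi\in\Pi$ with all $\pi(\xi)_e>0$.

Suppose that such a $\xi$ exists. No vertex of $X\cup H$ is isolated. If one of them has
degree one, its edge has weight $1$, so the other end lies in $X\cup H$ and also has degree
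one. Thus $\Phi$ is a standard forest. Conversely, let $\Phi$ be a standard forest. Give
weight $1$ to each component of the first kind. In each other component, work down from the
root. At a vertex $w$, divide $1$ minus the weight of the parent edge, if any, into positive
parts: one for each child edge and, if $w\in E$, one for $\pi(\xi)_w$. Every vertex of
$X\cup H$ has a child and a parent, so all weights lie strictly between $0$ and $1$. This
produces the required $\xi$.

It remains to identify $M(\Phi)|E$. Call an edge set of a network \emph{separating} if it is
a spanning forest with two components, one containing each terminal. In a parallel
composition, a spanning tree consists of a spanning tree in one branch and separating sets in
the others, while a separating set consists of separating sets in all branches. In a series
composition, the two roles are exchanged.

For a vertex $w$ in a component of the second kind, consider the matchings of the subtree at
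$w$, together with its parent edge, that cover all vertices of $X\cup H$ in the subtree. By
induction from the leaves, the sets of uncovered $E$-vertices of the subtree are exactly the
following edge sets of the network of $w$:
\[
\begin{array}{c|cc}
&\text{parent edge unused}&\text{parent edge used}\\\hline
w\in V&\text{spanning trees}&\text{separating sets}\\
w\in H&\text{separating sets}&\text{spanning trees}.
\end{array}
\]
Indeed, if the parent edge is used, then no child edge is used and $w$ is covered. If it is
unused, then either exactly one child edge is used, or $w\in E$ is uncovered. At the root
$e_i$ there is no parent edge, and we obtain the bases of $M(T_i)$.
\end{proof}

\section{Proofs of the formulas for gammoids}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:P} and~\ref{thm:Q}]
Let $g\in\{p,q\}$. Apply~\eqref{eq:rooted} repeatedly, each time at the least remaining
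element. This gives
\[
g(M)=\sum_{\mathcal E}g_{\mathcal E}(M),\qquad
g_{\mathcal E}(N)=\prod_{i=1}^mg_{e_i}\bigl((N|A_i)/A_{i-1}\bigr).
\]
Here $\mathcal E=(E_1,\dots,E_m)$ runs over the set partitions of $E$, with least elements
$e_1<\dots<e_m$, and $A_i=E_1\cup\dots\cup E_i$. By our convention on loops,
$g_{\mathcal E}(N)=0$ unless every $A_i$ is a flat of $N$. Each $g_{\mathcal E}$ is a
valuation by Lemma~\ref{lem:flag}.

Fix $\mathcal E$, and put $M'=\bigoplus_i(M|A_i)/A_{i-1}$. Then
$g_{\mathcal E}(M)=g_{\mathcal E}(M')$. The polytope $\cB(M')$ is the face of $\cB(M)$ on
which the coordinates in $A_i$ sum to $\rk_MA_i$ for every $i$. It has dimension at most
$|E|-m$, and it inherits a subdivision from Proposition~\ref{prop:subdiv}.

Every cell $N$ in this face is the direct sum of the matroids $N|E_i$. By
Lemma~\ref{lem:rooted}, $g_{\mathcal E}(N)$ vanishes unless $N$ is loopless and its connected
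components are $E_1,\dots,E_m$. Such a cell has dimension $|E|-m$, so it is maximal in
$\cB(M')$ and has sign $+1$ in~\eqref{eq:val}. By Proposition~\ref{prop:subdiv}, these cells
correspond to the standard forests with blocks $E_1,\dots,E_m$ whose cells lie in $\cB(M')$.
The last condition says precisely that the forest is ordered. Summing over $\mathcal E$, we
obtain
\[
g(M)=\sum_{\Phi\ \mathrm{ordered}}\ \prod_ig_{e_i}(M(T_i)).
\]
Now use Proposition~\ref{prop:pe} for $g=p$ and $X=\varnothing$, and
Proposition~\ref{prop:qe} for $g=q$. In both cases, a labeling
$\lambda=(\lambda_1,\dots,\lambda_m)$ contributes
\[
\prod_iv^{\rt(\lambda_i)+\odd(\lambda_i)}=v^{\rk M-2\deg\lambda},
\]
which corresponds to $t^{\deg\lambda}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
(a) The coefficient of $v$ in $(p^{-1}*p)(M)=0$ shows that $[v]\,q(M)=\tau(M)$. In
Theorem~\ref{thm:Q}, each block contributes a positive power of $v$. The terms linear in $v$
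are therefore those with one block and root label $1$.

(b) If $e$ is a coloop of $M$, then $Z_M(t)=(1+t)Z_{M\setminus e}(t)$. Otherwise, the deletion
formula of Braden and Vysogorets~\cite{BV} states that
\[
Z_M(t)=Z_{M\setminus e}(t)+\sum_F\tau\bigl(M/(F\cup e)\bigr)\,t^{(r-\rk F)/2}\,Z_{M|F}(t),
\]
where $F\not\ni e$ and both $F$ and $F\cup e$ are flats. They assume that $M$ is simple, but
the loopless case follows: if $e$ has a parallel element the sum is empty, and otherwise we may
simplify $M$. Iterate these identities at the largest element and apply (a). A reduction of
degree $k$ removes exactly $r-2k$ coloops, so it contributes $t^k(1+t)^{r-2k}$.

(c) Suppose that $r$ is odd. A maximal cell in Proposition~\ref{prop:subdiv} is connected and
loopless, so there is a standard forest with one block. Label each node of its tree by $1$ if
its network has odd rank, and by $2$ otherwise. Up to order, the triples of labels are then
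$(1,1,2)$ or $(2,2,2)$ at $\sS$-nodes, and $(1,1,1)$ or $(1,2,2)$ at $\sP$-nodes. This is a top
diagram, so $\tau(M)>0$.

Suppose that $r$ is even. We may assume that $M$ is simple. A minimally connected matroid with
at least two elements has a two-element cocircuit~\cite[\S4.3]{Ox}. Applying this to the dual
of $M$, we find an element $e$ such that $M/e$ is connected. By the odd case, $P_{M/e}(t)$ has
degree $(r-2)/2$. The conclusion follows because $P_M(t)-P_{M/e}(t)$ has nonnegative
coefficients~\cite[Theorem~1.4]{BHMPW}.
\end{proof}

\section{Microlocal multiplicities}\label{sec:micro}

In this section, $M$ is an arbitrary loopless matroid of rank $r$. We use the theorem
of~\cite{BHMPW} that Kazhdan--Lusztig polynomials have nonnegative coefficients.

\begin{prop}\label{prop:rho}
For every element $e$ of $M$ and every $j\ge0$, we have $\rho_j(M,e)\ge0$.
\end{prop}

\begin{proof}
Let $N$ be the binary projective geometry of rank $j+1$, with one point named $e$. On $N$ and on
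all intervals of its lattice of flats, we have $p=\zeta_v$~\cite{EPW}. There are
$2^k\binom jk_2$ flats of rank $k$ avoiding $e$, each with M\"obius number
$(-1)^k2^{\binom k2}$. By~\eqref{eq:qe} and the Gaussian binomial theorem,
\[
q_e(N)=c\,v^{j+1},\qquad
c=(-1)^j\sum_k(-1)^k2^{\binom{k+1}2}\binom jk_2=\prod_{i=1}^j(2^i-1)>0.
\]
Let $M'$ be the parallel connection of $M$ and $N$ at $e$. Lemma~\ref{lem:R} gives
$R_e(M')=c\,U_j(x)R_e(M)$. Taking the coefficient of $U_0$, we find that
$c\,\rho_j(M,e)=\tau(M')\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:micro}]
Set $v=1$, so that $x=2$ and $U_j(x)=j+1$. Let $g=\zeta_2^{-1}*z=\zeta_2^{-1}*\zeta_1*p$. Since
$(\zeta_2^{-1}*\zeta_1)(N)=2^{\rk N}\chi_N(1/2)$, we have $g(M)=(-1)^rm_M$. For an element $e$ of
$M$, put
\[
\kappa_e(M)=\sum_{G\not\ni e}g^{-1}(M|G)\,g(M/G).
\]
Lemmas~\ref{lem:pencil} and~\ref{lem:R}, together with~\eqref{eq:qe}, give
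\[
\kappa_e(M)=\alpha_e(M)-2\beta_e(M)=(-1)^{r-1}\bigl(q_e(M)-R_e(M)\bigr)
=(-1)^r\sum_jj\,\rho_j(M,e).
\]
The flats avoiding $e$ form a lower order ideal, so the definition of $\kappa_e$ inverts to
$g(M)=\sum_{F\not\ni e}g(M|F)\,\kappa_e(M/F)$. Equivalently,
\[
m_M=\sum_{F\not\ni e}m_{M|F}\sum_jj\,\rho_j(M/F,e).
\]
The empty matroid has microlocal multiplicity $1$. The theorem now follows from
Proposition~\ref{prop:rho} by induction on the rank.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFR} F.~Ardila, A.~Fink, and F.~Rinc\'on, Valuations for matroid polytope
subdivisions, \emph{Canad. J. Math.}, \textbf{62} (2010), 1228--1245.

\bibitem{AS} F.~Ardila and M.~Sanchez, Valuations and the Hopf monoid of generalized
permutahedra, arXiv:2010.11178.

\bibitem{Bad} E.~Badalov, Prescribed Tur\'an sign patterns for inverse Kazhdan--Lusztig
polynomials of matroids, arXiv:2609.13417.

\bibitem{BMN} J.~Bonin, A.~de~Mier, and M.~Noy, Lattice path matroids: enumerative aspects and
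Tutte polynomials, \emph{J. Combin. Theory Ser. A}, \textbf{104} (2003), 63--94.

\bibitem{BHMPW} T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, Singular Hodge
theory for combinatorial geometries, \emph{J. Amer. Math. Soc.}, to appear; arXiv:2010.06088.

\bibitem{BV} T.~Braden and A.~Vysogorets, Kazhdan--Lusztig polynomials of matroids under
deletion, \emph{Electron. J. Combin.}, \textbf{27} (2020), \#P1.17.

\bibitem{CL} R.~Cheng and S.~Liu, Kazhdan--Lusztig polynomials of matroids need not be
unimodal, arXiv:2607.24186.

\bibitem{CH} L.~Chidiac and W.~Hochst\"attler, Positroids are 3-colorable, \emph{Studia Sci.
Math. Hungar.}, \textbf{61} (2024).

\bibitem{DF} H.~Derksen and A.~Fink, Valuative invariants for polymatroids, \emph{Adv. Math.},
\textbf{225} (2010), 1840--1892.

\bibitem{EPW} B.~Elias, N.~Proudfoot, and M.~Wakefield, The Kazhdan--Lusztig polynomial of a
matroid, \emph{Adv. Math.}, \textbf{299} (2016), 36--70.

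\bibitem{Fer} L.~Ferroni, Schubert matroids, Delannoy paths, and Speyer's invariant,
arXiv:2311.01397.

\bibitem{FL1} L.~Ferroni and M.~Larson, Kazhdan--Lusztig polynomials of braid matroids,
\emph{Comm. Amer. Math. Soc.}, \textbf{4} (2024), 64--79.

\bibitem{FL2} L.~Ferroni and M.~Larson, Kazhdan--Lusztig polynomials of Dowling geometries,
arXiv:2605.04043.

\bibitem{FMSV} L.~Ferroni, J.~P. Matherne, M.~Stevens, and L.~Vecchi, Hilbert--Poincar\'e
series of matroid Chow rings and intersection cohomology, \emph{Adv. Math.}, \textbf{449}
(2024), 109733.

\bibitem{FMP} L.~Ferroni, A.~H. Morales, and G.~Panova, Ehrhart positivity for lattice path
matroids, arXiv:2605.22673.

\bibitem{FS} L.~Ferroni and B.~Schr\"oter, Valuative invariants for large classes of matroids,
arXiv:2208.04893.

\bibitem{FR} A.~Fink and F.~Rinc\'on, Stiefel tropical linear spaces, \emph{J. Combin. Theory
Ser. A}, \textbf{135} (2015), 291--331.

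\bibitem{GX} A.~L.~L. Gao and M.~H.~Y. Xie, The inverse Kazhdan--Lusztig polynomial of a
matroid, \emph{J. Combin. Theory Ser. B}, \textbf{151} (2021), 375--392.

\bibitem{Ged} K.~R. Gedeon, Kazhdan--Lusztig polynomials of thagomizer matroids,
\emph{Electron. J. Combin.}, \textbf{24} (2017), \#P3.12.

\bibitem{GPY} K.~Gedeon, N.~Proudfoot, and B.~Young, The equivariant Kazhdan--Lusztig
polynomial of a matroid, \emph{J. Combin. Theory Ser. A}, \textbf{150} (2017), 267--294.

\bibitem{GPYs} K.~Gedeon, N.~Proudfoot, and B.~Young, Kazhdan--Lusztig polynomials of
matroids: a survey of results and conjectures, \emph{S\'em. Lothar. Combin.}, \textbf{78B}
(2017), Article~80.

\bibitem{IP} A.~W. Ingleton and M.~J. Piff, Gammoids and transversal matroids, \emph{J.
Combin. Theory Ser. B}, \textbf{15} (1973), 51--68.

\bibitem{LNR} K.~Lee, G.~D. Nasr, and J.~Radcliffe, A combinatorial formula for
Kazhdan--Lusztig polynomials of sparse paving matroids, arXiv:2006.10209.

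\bibitem{LXY} L.~Lu, M.~H.~Y. Xie, and A.~L.~B. Yang, Kazhdan--Lusztig polynomials of fan
matroids, wheel matroids and whirl matroids, arXiv:1802.03711.

\bibitem{Ox} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Pos} A.~Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.
IMRN}, (2009), 1026--1106.

\bibitem{PXY} N.~Proudfoot, Y.~Xu, and B.~Young, The $Z$-polynomial of a matroid,
\emph{Electron. J. Combin.}, \textbf{25} (2018), \#P1.26.

\bibitem{Sp} D.~E. Speyer, Tropical linear spaces, \emph{SIAM J. Discrete Math.}, \textbf{22}
(2008), 1527--1558.

\bibitem{Wang} Y.~Wang, Microlocal multiplicity of matroid Schubert varieties,
arXiv:2408.09654.

\bibitem{XZZ} M.~H.~Y. Xie, P.~B. Zhang, and M.~X.~X. Zhong, Equivariant Kazhdan--Lusztig
polynomials of thagomizer matroids with a hyperoctahedral group action, arXiv:2602.10646.

\end{thebibliography}

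\end{document}
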